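\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd}
\usepackage[letterpaper,margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\msW}{\mathscr{W}}
\newcommand{\msU}{\mathscr{U}}
\newcommand{\SMod}{\mathrm{SMod}}
\newcommand{\CTP}{\mathrm{CTP}}
\newcommand{\Fstar}{(F^s)^{\times}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\shap}{sh}
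\newcommand{\shl}{\shap_{\mathrm{loc}}}

\begin{document}
\title[Field change by reduction to local duality]{Field change for the Cassels--Tate pairing by reduction to local duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morgan and Smith attached a Cassels--Tate pairing to each short exact sequence of finite Galois modules with local conditions over a global field, and proved that it is unchanged by induction along a finite separable extension. We give a simpler proof. After a pushout, any value of the pairing becomes a sum of local Tate pairings, and for such sums the theorem follows from the projection formula. Conjugation and corestriction are applied only to cohomology classes, never to cochains.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Our aim is to simplify the proof of the field change theorem of Morgan and Smith \cite[Theorems 1.1 and 4.5]{MS22}. The theorem concerns their category $\SMod_F$ of finite Galois modules with local conditions over a global field $F$. Generalizing the work of Cassels and Tate, they constructed in \cite{MS21} a pairing
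\[\CTP_E\colon \Sel M_2\times\Sel M_1^\vee\to\QQ/\Z\]
for each short exact sequence
\begin{equation}\label{eq:E}
E=\big[0\to (M_1,\msW_1)\xrightarrow{\ \iota\ }(M,\msW)\xrightarrow{\ \pi\ }(M_2,\msW_2)\to0\big]
\end{equation}
in this category. The definitions are recalled in Section \ref{sec:notation}.

\subsection{The pairing under induction}
Let $K/F$ be a finite separable extension of global fields. Induction of Galois modules extends to an exact functor $\Ind_{K/F}\colon\SMod_K\to\SMod_F$. It commutes with duals, and Shapiro's lemma identifies the Selmer groups of $M$ and $\Ind_{K/F}M$. We spell out these identifications in Section \ref{sec:fields}, where the following result is restated as Theorem \ref{thm:main}.

\begin{thm}[Morgan--Smith]\label{thm:intro}
Every short exact sequence $E$ in $\SMod_K$ satisfies
\[\CTP_{\Ind_{K/F}E}=\CTP_E.\]
\end{thm}

One consequence is that restriction and corestriction are adjoint for the pairing, given compatible local conditions \cite[Corollary 4.9]{MS22}. Fisher had proved this for elliptic curves \cite{Fis03}, and Yu had sketched an argument for abelian varieties \cite[Theorem 8]{Yu04}; see \cite[Remark 4.10]{MS22} for a difficulty with the latter.

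The only earlier proof of Theorem \ref{thm:intro} known to us is the one in \cite{MS22}. It carries the cochains defining $\CTP_E$ from $K$ to $F$, and this takes two preparations. The first is a Shapiro map on cochains, built from a transversal, together with its behavior under cup product and localization \cite[Section A.3]{MS22}. The second is a proof that the decomposition groups may be moved to suit the transversal, which uses an explicit homotopy for conjugation and a product formula for that homotopy \cite[Section 3]{MS22}. The authors suggest that redefining the pairing through injective resolutions might give a more elegant argument \cite[Section 4.5]{MS22}. We keep their definition, and we need neither preparation.

\subsection{Reduction to local duality}
Suppose $\phi\in\Sel M_2$ is the image of a global cohomology class of $M$, not necessarily a Selmer class. Then $\CTP_E(\phi,\psi)$ is a sum of local Tate pairings of cohomology classes (Lemma \ref{lem:liftable}), and Theorem \ref{thm:intro} is easy. This form of the pairing is classical; see \cite[I.6.9]{Mil06} or \cite[Definition 1.2]{BF18}. In general $\phi$ has no global lift. Our main observation is that it can always be given one without losing $\psi$.

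\begin{prop}\label{prop:pushout}
Let $F$ be a global field, let $E$ be an exact sequence \eqref{eq:E} in $\SMod_F$, and let $\phi\in\Sel M_2$ and $\psi\in\Sel M_1^\vee$. There is a morphism of exact sequences
\begin{equation}\label{eq:morphism}
\begin{tikzcd}[column sep=scriptsize]
E=\big[\,0\arrow{r}&M_1\arrow{r}{\iota}\arrow{d}{j}&M\arrow{r}{\pi}\arrow{d}{u}&M_2\arrow{r}\arrow{d}{\mathrm{Id}}&0\,\big]\\
E'=\big[\,0\arrow{r}&N\arrow{r}{\iota'}&M'\arrow{r}{\pi'}&M_2\arrow{r}&0\,\big]
\end{tikzcd}
\end{equation}
in $\SMod_F$ such that $\phi\in\pi'\big(H^1(G_F,M')\big)$ and $\psi\in j^\vee\big(\Sel N^\vee\big)$.
\end{prop}

By naturality, the pairing may be computed on $E'$ instead of $E$. So the easy case of Theorem \ref{thm:intro} implies the general one.

The proposition is proved with a standard dimension shift and the pushouts of \cite[Section 4.1]{MS21}, but we have not seen this reduction elsewhere. Its global input is the vanishing of $H^3$ that is already needed to define the pairing. We do not use Poitou--Tate duality, the description of the kernels of $\CTP_E$, or any result of \cite{MS22}.

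\subsection{Layout of the paper}
Section \ref{sec:notation} recalls the definitions from \cite{MS21}. Section \ref{sec:lifting} works over a single field, and proves the formula for liftable classes and Proposition \ref{prop:pushout}. Section \ref{sec:fields} constructs the induction functor and proves Theorem \ref{thm:intro}.

\section{Notation and review of \cite{MS21}}\label{sec:notation}

\subsection{Conventions}
Let $F$ be a global field, $F^s$ a separable closure, and $G_F=\Gal(F^s/F)$. At each place $v$, an embedding $e_v\colon F^s\hookrightarrow F_v^s$ is fixed. It determines a decomposition group $G_v\subseteq G_F$, an inertia group $I_v$, and an invariant map $\inv_v\colon H^2(G_v,\Fstar)\to\QQ/\Z$. Modules are discrete, cochains are continuous, and finite modules have order indivisible by the characteristic of $F$.

For a finite $G_F$-module $M$, put $M^\vee=\Hom(M,\Fstar)$. Let $L_F(M)$ be the restricted product of the groups $H^1(G_v,M)$ with respect to their unramified subgroups, and let $\loc\colon H^1(G_F,M)\to L_F(M)$ be localization. The compact open subgroups of $L_F(M)$ are the subgroups of the form
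\[\msW_S\times\prod_{v\notin S}H^1_{\mathrm{ur}}(G_v,M),\qquad S\text{ finite},\quad \msW_S\subseteq\prod_{v\in S}H^1(G_v,M).\]
Unramified classes pair trivially at almost all places, so the local Tate pairings sum to a pairing
\[\langle x,y\rangle_F=\sum_v\inv_v(x_v\cup y_v),\qquad x\in L_F(M),\quad y\in L_F(M^\vee).\]

Let $0\to A\to B\to C\to0$ be an exact sequence of finite $G_F$-modules. At almost all finite places, $I_v$ acts trivially on $B$. At such a place $H^1(I_v,A)=\Hom(I_v,A)$ injects into $H^1(I_v,B)$, and $H^1_{\mathrm{ur}}(G_v,B)=B/(\mathrm{Frob}_v-1)B$ surjects onto $H^1_{\mathrm{ur}}(G_v,C)$. This gives two facts.
\begin{enumerate}
\item[(L1)] An element of $\prod_vH^1(G_v,A)$ whose image is in $L_F(B)$ lies in $L_F(A)$. Hence $L_F(A)\to L_F(B)\to L_F(C)$ is exact.
\item[(L2)] The image in $L_F(C)$ of a compact open subgroup of $L_F(B)$ is compact open.
\end{enumerate}

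\subsection{The category and the pairing}
An object of $\SMod_F$ is a finite $G_F$-module $M$ together with a compact open subgroup $\msW\subseteq L_F(M)$. A morphism $(M,\msW)\to(M',\msW')$ is an equivariant homomorphism carrying $\msW$ into $\msW'$. The Selmer group of $(M,\msW)$ is $\Sel M=\loc^{-1}(\msW)$, and its dual is $(M^\vee,\msW^\perp)$. The sequence \eqref{eq:E} is \emph{exact} if it is exact on modules, $\iota^{-1}(\msW)=\msW_1$, and $\pi(\msW)=\msW_2$.

The construction of the pairing uses the following result of class field theory (see \cite[(8.3.11)]{NSW} or \cite[I.4.18]{Mil06}):
\begin{equation}\label{eq:H3}
H^3\big(G_F,\Fstar\big)[n]=0\quad\text{if the characteristic of $F$ does not divide $n$.}
\end{equation}

\begin{defn}[{\cite[Definition 3.2]{MS21}}]\label{defn:CTP}
Let $E$ be exact, and let $\overline\phi$ and $\overline\psi$ be cocycles representing $\phi\in\Sel M_2$ and $\psi\in\Sel M_1^\vee$. Choose
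\begin{itemize}
\item $f\in C^1(G_F,M)$ with $\pi f=\overline\phi$,
\item $\epsilon\in C^2(G_F,\Fstar)$ with $d\epsilon=\iota^{-1}(df)\cup\overline\psi$, and
\item cocycles $z_v\in Z^1(G_v,M)$ with $\pi z_v=\overline\phi_v$, whose classes form an element of $\msW$.
\end{itemize}
Then
\begin{equation}\label{eq:CTP}
\CTP_E(\phi,\psi)=\sum_v\inv_v\Big(\iota^{-1}(f_v-z_v)\cup\overline\psi_v-\epsilon_v\Big).
\end{equation}
\end{defn}

The value is independent of all choices \cite[Proposition 3.3]{MS21}. The one property we need is \emph{naturality}: for any morphism of exact sequences of the shape \eqref{eq:morphism}, and any $\psi'\in\Sel N^\vee$,
\begin{equation}\label{eq:natural}
\CTP_E(\phi,\,j^\vee\psi')=\CTP_{E'}(\phi,\,\psi').
\end{equation}
To see this, represent $j^\vee\psi'$ by the image of a cocycle representing $\psi'$. If $(f,\epsilon,z_v)$ are choices for the left side, then $(uf,\epsilon,uz_v)$ are choices for the right side, and they give the same terms in \eqref{eq:CTP}.

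\section{Lifting Selmer classes after a pushout}\label{sec:lifting}
In this section we fix an exact sequence $E$ in $\SMod_F$ as in \eqref{eq:E}, and classes $\phi\in\Sel M_2$ and $\psi\in\Sel M_1^\vee$. We begin with the classical special case.

\begin{lem}\label{lem:liftable}
Suppose $\phi=\pi(\Phi)$ with $\Phi\in H^1(G_F,M)$. Then there is $a\in L_F(M_1)$ with $\loc\Phi-\iota(a)\in\msW$, and every such $a$ satisfies
\[\CTP_E(\phi,\psi)=\langle a,\loc\psi\rangle_F.\]
\end{lem}

\begin{proof}
In Definition \ref{defn:CTP}, let $f$ be a cocycle representing $\Phi$, and take $\overline\phi=\pi f$ and $\epsilon=0$. By (L1), the classes of the cocycles $\iota^{-1}(f_v-z_v)$ form an element $a$ of $L_F(M_1)$. It satisfies $\loc\Phi-\iota(a)\in\msW$, and for this $a$ the formula is \eqref{eq:CTP}. Any other choice differs from $a$ by an element of $\iota^{-1}(\msW)=\msW_1$, which is orthogonal to $\loc\psi$.
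\end{proof}

The obstruction to lifting $\phi$ lies in $H^2(G_F,M_1)$. The next lemma kills it while retaining $\psi$.

\begin{lem}\label{lem:kill}
Given $c\in H^2(G_F,M_1)$, there are a finite $G_F$-module $N$, an equivariant map $j\colon M_1\to N$, and a class $\psi'\in H^1(G_F,N^\vee)$ such that
\[j(c)=0\quad\text{and}\quad j^\vee(\psi')=\psi.\]
\end{lem}

\begin{proof}
Let $\mu$ be the group of roots of unity in $F^s$. For each prime $\ell$ other than the characteristic, $\Fstar/\mu$ is uniquely $\ell$-divisible, so $H^3(G_F,\mu)$ and $H^3(G_F,\Fstar)$ have the same $\ell$-primary part. Thus \eqref{eq:H3} gives $H^3(G_F,\mu)=0$.

For a $G_F$-module $A$, let $\Map(G_F,A)$ be the module of continuous functions, with action $(\sigma h)(g)=\sigma h(\sigma^{-1}g)$. It has no cohomology in positive degrees \cite[(1.3.7)]{NSW}. Embedding $\mu$ as the constant functions, define $Q$ by the exact sequence
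\[0\to\mu\to\Map(G_F,\mu)\to Q\to0.\]
Then
\[H^2(G_F,Q)\cong H^3(G_F,\mu)=0.\]
Evaluation at $1$ splits the sequence as abelian groups. So, for any finite $G_F$-module $B$, applying $\Hom(B,-)$ gives an exact sequence
\[0\to B^\vee\to\Map(G_F,B^\vee)\to\Hom(B,Q)\to0.\]
Its connecting map
\[\partial_B\colon\Hom_{G_F}(B,Q)\to H^1(G_F,B^\vee)\]
is surjective and natural in $B$.

Choose $j\colon M_1\to Q$ with $\partial_{M_1}(j)=\psi$. Every element of the discrete module $Q$ has finite order indivisible by the characteristic, so $Q$ is the directed union of its finite submodules $N$ containing $j(M_1)$. Cohomology commutes with direct limits \cite[(1.5.1)]{NSW} and $H^2(G_F,Q)=0$, so $j(c)$ vanishes in $H^2(G_F,N)$ for one such $N$. View $j$ as a map to this $N$, and put $\psi'=\partial_N(N\hookrightarrow Q)$. Naturality of $\partial$ gives $j^\vee(\psi')=\psi$.
\end{proof}

It remains to push out along $j$ and supply local conditions.

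\begin{proof}[Proof of Proposition \ref{prop:pushout}]
Apply Lemma \ref{lem:kill} to $c=\delta(\phi)$, where $\delta$ is the connecting map of $E$. Define $M'$ by the exact sequence
\begin{equation}\label{eq:po}
0\to M_1\xrightarrow{\ (j,\,-\iota)\ }N\oplus M\xrightarrow{\ \iota'+u\ }M'\to0,
\end{equation}
and let $\pi'\colon M'\to M_2$ be induced by $(n,m)\mapsto\pi(m)$. This gives the diagram of modules \eqref{eq:morphism}, with exact rows. The connecting map of its lower row sends $\phi$ to $j(c)=0$, so $\phi$ lifts to $H^1(G_F,M')$.

For a large enough finite set of places $S$, the compact open subgroup
\[\msU=0\times\prod_{v\notin S}H^1_{\mathrm{ur}}(G_v,N)\subseteq L_F(N)\]
is orthogonal to $\loc\psi'$. Give $N$ and $M'$ the local conditions
\[\msW_N=\msU+j(\msW_1)\quad\text{and}\quad\msW'=\iota'(\msU)+u(\msW).\]
Both are compact open, the second by (L2) applied to \eqref{eq:po}. For $a\in\msW_1$ we have $\langle j(a),\loc\psi'\rangle_F=\langle a,\loc\psi\rangle_F=0$, so $\psi'$ lies in $\Sel N^\vee$.

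All maps in \eqref{eq:morphism} now respect local conditions, and $\pi'(\msW')=\pi(\msW)=\msW_2$. To see that $E'$ is exact, we need only check that $(\iota')^{-1}(\msW')\subseteq\msW_N$. Suppose $\iota'(y)=\iota'(y_0)+u(x)$ with $y\in L_F(N)$, $y_0\in\msU$, and $x\in\msW$. By (L1) applied to \eqref{eq:po}, there is $a\in L_F(M_1)$ with $j(a)=y-y_0$ and $\iota(a)=x$. The second equation puts $a$ in $\msW_1$, and the first then puts $y$ in $\msW_N$.
\end{proof}

\begin{rmk}
It follows that $\CTP$ is the only family of maps $\Sel M_2\times\Sel M_1^\vee\to\QQ/\Z$, indexed by the exact sequences of $\SMod_F$, that satisfies \eqref{eq:natural} and the formula of Lemma \ref{lem:liftable}.
\end{rmk}

\section{Changing the global field}\label{sec:fields}
Let $K$ be a finite extension of $F$ inside $F^s$. The embeddings $e_w\colon F^s\hookrightarrow K_w^s$ at the places of $K$ are arbitrary, and need not be related to the $e_v$. For a finite $G_K$-module $M$, write
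\[\Ind M=\Ind_{K/F}M=\Z[G_F]\otimes_{\Z[G_K]}M.\]
We first set up the maps in the statement of the theorem. They are those of \cite[Definitions 4.1--4.3 and 4.8]{MS22}.

\subsection{Local and global Shapiro isomorphisms}
We use Shapiro's lemma in the following form \cite[\S I.6]{NSW}. Let $H$ be an open subgroup of a profinite group $G$, and let $B$ be an $H$-module. Write $i_1$ and $\nu_1$ for the inclusion of, and the projection onto, the summand $B=[1]\otimes B$ of $\Z[G]\otimes_{\Z[H]}B$. Then
\[\cores\circ\, i_1\colon H^1(H,B)\to H^1\big(G,\,\Z[G]\otimes_{\Z[H]}B\big)\]
is an isomorphism, natural in $B$, with inverse $\nu_1\circ\res$. For $G_K\subseteq G_F$, this is the global Shapiro isomorphism
\[\shap\colon H^1(G_K,M)\to H^1(G_F,\Ind M).\]

\begin{defn}
For each place $w$ of $K$ over $v$, identify $K_w^s$ with $F_v^s$ over $F_v$, and let $\tau_w\in G_F$ satisfy $e_w=e_v\circ\tau_w$. Then $G_w=G_K\cap\tau_w^{-1}G_v\tau_w$, and the $\tau_w$ with $w\mid v$ represent $G_v\backslash G_F/G_K$. For a $G_F$-module $B$, restriction and corestriction for $\tau_wG_w\tau_w^{-1}\subseteq G_v$, combined with conjugation by $\tau_w$, give maps
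\[\res_{w|v}\colon H^k(G_v,B)\to H^k(G_w,B),\qquad\cores_{w|v}\colon H^k(G_w,B)\to H^k(G_v,B).\]
The local Shapiro map is defined on $x\in L_K(M)$ by
\[(\shl x)_v=\sum_{w\mid v}\cores_{w|v}(i_1x_w)\ \in\ H^1(G_v,\Ind M).\]
\end{defn}

\begin{lem}\label{lem:shloc}
The map $\shl$ is a topological isomorphism $L_K(M)\to L_F(\Ind M)$, natural in $M$. It satisfies
\begin{equation}\label{eq:shloc}
(\shl^{-1}X)_w=\nu_1\res_{w|v}X_v\qquad\text{and}\qquad\loc\circ\shap=\shl\circ\loc.
\end{equation}
\end{lem}

\begin{proof}
As a $G_v$-module, $\Ind M$ is the direct sum over $w\mid v$ of the modules induced from the $\tau_wG_w\tau_w^{-1}$-modules $[\tau_w]\otimes M$. Shapiro's lemma for these summands shows that $\shl$ is a natural isomorphism at each $v$, with the stated inverse. If $v$ is finite and unramified in $K$, then $\tau_wI_w\tau_w^{-1}=I_v$. Since restriction and corestriction commute with inflation \cite[\S I.5]{NSW}, both $\shl$ and its inverse preserve unramified classes at such $v$. We therefore have a topological isomorphism of restricted products.

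Conjugation by $\tau_w$ acts trivially on $H^1(G_F,\Ind M)$. So a class $\Phi$ in this group satisfies $\nu_1\res_{w|v}\Phi_v=(\nu_1\res\Phi)_w$. This says that $\shl^{-1}\circ\loc=\loc\circ\shap^{-1}$.
\end{proof}

\subsection{The functor $\Ind_{K/F}$}
By Lemma \ref{lem:shloc}, the rule
\[(M,\msW)\mapsto(\Ind M,\,\shl\msW)\]
is an exact functor $\SMod_K\to\SMod_F$, and $\shap$ maps $\Sel M$ isomorphically onto $\Sel(\Ind M)$.

\begin{defn}
Pair $\Ind M$ with $\Ind(M^\vee)$ by declaring the summands of distinct cosets of $G_K$ to be orthogonal, and by setting
\[\big([\sigma]\otimes m,\ [\sigma]\otimes\lambda\big)\mapsto\sigma\big(\lambda(m)\big)\in\Fstar.\]
This pairing is perfect and $G_F$-equivariant. It defines an isomorphism
\[t\colon\Ind(M^\vee)\to(\Ind M)^\vee,\]
which is natural in $M$ and satisfies
\begin{equation}\label{eq:t}
t(b)(i_1m)=(\nu_1b)(m)\qquad\text{for }m\in M\text{ and }b\in\Ind(M^\vee).
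\end{equation}
\end{defn}

The following compatibility of local pairings is well known; compare \cite[Proposition 4.4]{MS22} and \cite[Appendix C]{Ros18}. We include a proof below.

\begin{prop}\label{prop:local}
For $x\in L_K(M)$ and $y\in L_K(M^\vee)$, we have
\[\langle\shl x,\ t\shl y\rangle_F=\langle x,y\rangle_K.\]
\end{prop}

In particular $t\shl(\msW^\perp)=(\shl\msW)^\perp$, so $t\circ\shap$ identifies $\Sel M^\vee$ with the Selmer group of $(\Ind M)^\vee$. We can now state Theorem \ref{thm:intro} precisely.

\begin{thm}\label{thm:main}
Let $E$ be an exact sequence \eqref{eq:E} in $\SMod_K$. For all $\phi\in\Sel M_2$ and $\psi\in\Sel M_1^\vee$,
\begin{equation}\label{eq:main}
\CTP_{\Ind E}\big(\shap\phi,\ t\shap\psi\big)=\CTP_E(\phi,\psi).
\end{equation}
\end{thm}

\begin{rmk}
We may take $K=F$ with two different systems of embeddings. The theorem then says that the pairing does not depend on the embeddings. This is \cite[Proposition 3.2]{MS22}, which is an ingredient of the proof there and a special case of the result here.
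\end{rmk}

\subsection{Proofs of Proposition \ref{prop:local} and Theorem \ref{thm:main}}
We use two standard facts. The first is the projection formula \cite[(1.5.3)]{NSW},
\[\cores_{w|v}(\alpha)\cup\beta=\cores_{w|v}(\alpha\cup\res_{w|v}\beta).\]
The second is that corestriction from the Brauer group of $K_w$ to that of $F_v$ preserves invariants, so that
\[\inv_v\circ\cores_{w|v}=\inv_w.\]
At finite places this is \cite[(7.1.4)]{NSW}. At infinite places, either $K_w=F_v$ or $K_w$ has trivial Brauer group.

\begin{proof}[Proof of Proposition \ref{prop:local}]
Put $Y=\shl y$. For $w\mid v$, the two facts above, followed by \eqref{eq:t} and \eqref{eq:shloc}, give
\begin{align*}
\inv_v\big(\cores_{w|v}(i_1x_w)\cup tY_v\big)
&=\inv_w\big(i_1x_w\cup t\res_{w|v}Y_v\big)\\
&=\inv_w\big(x_w\cup\nu_1\res_{w|v}Y_v\big)=\inv_w(x_w\cup y_w).
\end{align*}
Now sum over all $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
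Proposition \ref{prop:pushout}, applied over $K$, gives a morphism $E\to E'$ and a class $\psi'\in\Sel N^\vee$ with $j^\vee\psi'=\psi$. Since $t$ and $\shap$ are natural, we also have $(\Ind j)^\vee(t\shap\psi')=t\shap\psi$. By \eqref{eq:natural}, applied to $E\to E'$ and to $\Ind E\to\Ind E'$, neither side of \eqref{eq:main} changes when $(E,\psi)$ is replaced by $(E',\psi')$. We may therefore assume that $\phi=\pi(\Phi)$ for some $\Phi\in H^1(G_K,M)$.

Choose $a\in L_K(M_1)$ with $\loc\Phi-\iota(a)\in\msW$, as in Lemma \ref{lem:liftable}. Then $\shap\Phi$ lifts $\shap\phi$, and Lemma \ref{lem:shloc} gives
\[\loc(\shap\Phi)-(\Ind\iota)(\shl a)=\shl\big(\loc\Phi-\iota(a)\big)\in\shl\msW.\]
So Lemma \ref{lem:liftable} applies over both fields. Together with \eqref{eq:shloc} and Proposition \ref{prop:local}, it yields
\begin{align*}
\CTP_{\Ind E}\big(\shap\phi,\ t\shap\psi\big)&=\langle\shl a,\ t\shl(\loc\psi)\rangle_F\\
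&=\langle a,\loc\psi\rangle_K=\CTP_E(\phi,\psi).\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{9}

\bibitem{BF18}
M.~van Beek and T.~Fisher, \emph{Computing the Cassels--Tate pairing on $3$-isogeny Selmer groups via cubic norm equations}, Acta Arith. \textbf{185} (2018); arXiv:1711.02432.

\bibitem{Fis03}
T.~Fisher, \emph{The Cassels--Tate pairing and the Platonic solids}, J. Number Theory \textbf{98} (2003), 105--155.

\bibitem{Mil06}
J.~S. Milne, \emph{Arithmetic duality theorems}, second ed., BookSurge, 2006.

\bibitem{MS21}
A.~Morgan and A.~Smith, \emph{The Cassels--Tate pairing for finite Galois modules}, arXiv:2103.08530.

\bibitem{MS22}
A.~Morgan and A.~Smith, \emph{Field change for the Cassels--Tate pairing and applications to class groups}, arXiv:2206.13403.

\bibitem{NSW}
J.~Neukirch, A.~Schmidt, and K.~Wingberg, \emph{Cohomology of number fields}, second ed., Grundlehren der mathematischen Wissenschaften, vol. 323, Springer, 2008.

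\bibitem{Ros18}
Z.~Rosengarten, \emph{Tate duality in positive dimension over function fields}, arXiv:1805.00522.

\bibitem{Yu04}
H.~Yu, \emph{On Tate--Shafarevich groups over Galois extensions}, Israel J. Math. \textbf{141} (2004), 211--220.

\end{thebibliography}
\end{document}
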